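\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title[]{Derived categories of flops and fibrations of relative dimension two}
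\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a flop of smooth varieties of any dimension induces an equivalence of derived categories if its fibres have dimension at most two and its fibre product is irreducible and Cohen--Macaulay. For a projective fibre product that is only reduced and Cohen--Macaulay, the fibre product functor is an equivalence exactly when the fundamental cycle acts isometrically on cohomology. The argument also covers flips, and larger fibres of high enough codimension. Over a hypersurface it gives a ``flop--flop=twist'' formula. We then remove the equidimensionality hypothesis from the theorem of Bridgeland and Maciocia on K3 and abelian surface fibrations, for all fourfolds with irreducible fibres, and in all dimensions for integral fibres with mild singularities.
\end{abstract}

\maketitle

\section{Introduction}

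Two operations on a smooth variety $X$ are expected to preserve its derived category $D(X)$: flopping it, and replacing the fibres of a Calabi--Yau fibration by moduli spaces of sheaves. In both cases there is a natural Fourier--Mukai kernel, and the difficulty is to control it over the degenerate fibres. The standard tool is the intersection theorem \cite{BM,BKR,Br2}. It is sufficient for threefolds, but not in general for two-dimensional fibres in higher dimension. This paper treats that next case. In both settings the obstruction turns out to be an effective cycle, so it can be detected numerically.

\subsection{Flops}
Let $f_1\colon X_1\to Y$ and $f_2\colon X_2\to Y$ be projective crepant resolutions of a normal Gorenstein variety. Bondal--Orlov \cite{BO} and Kawamata \cite{Ka} conjecture that $D(X_1)\simeq D(X_2)$. The first candidate is
$$\Phi=q_{2*}\,q_1^*\colon D(X_1)\to D(X_2),\qquad X_1\xleftarrow{q_1} Z:=X_1\times_YX_2\xrightarrow{q_2}X_2 .$$
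It works for flops with one-dimensional fibres \cite{Br2,Ch,VdB,BB}. For larger fibres it has been tested on explicit geometries. It works for standard flops \cite{BO}, Mukai flops \cite{Ka,Na1} and the determinantal flops of Jiang and Leung \cite{JL}. Namikawa \cite{Na2} showed that it fails for a flop with a four-dimensional fibre, although in his example $Z$ is irreducible with rational singularities. Our first result uses no description of the exceptional locus.

\begin{theoremstar}[Flops of relative dimension two, Cor.~\ref{cor:flop}]
Assume that the fibres of $f_1$ have dimension at most two, and that $Z$ is reduced and Cohen--Macaulay.
\begin{enumerate}
\item If $Z$ is irreducible, then $\Phi$ is an equivalence.
\item If $Y$ is projective, then $\Phi$ is an equivalence if and only if the correspondence $[Z]_*\colon H^*(X_1,\QQ)\to H^*(X_2,\QQ)$ preserves the intersection pairing.
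\end{enumerate}
\end{theoremstar}

If $q_{1*}\sO_Z=\sO_{X_1}$, we may also allow fibres of any dimension $d\ge3$, provided that they occur only in codimension at least $4d-3$. Namikawa's example has $d=4$ in codimension $9$, so a bound of this kind is necessary. There is a parallel statement for flips (Cor.~\ref{cor:flip}). All of these come from Thm.~\ref{thm:main}.

\subsection{``Flop--flop=twist'' results}
For a determinantal hypersurface $Y$ in a smooth variety $B$, Jiang and Leung identify the flop--flop functor with the inverse twist around the pullback from $B$, up to a line bundle and a shift \cite[Thm.~4.1]{JL}. Their formula does not depend on the determinantal structure.

\begin{theoremstar}[``Flop--flop=twist'', Thm.~\ref{thm:twist}]
Let $Y$ be a hypersurface in a smooth variety $B$, and let $\pi_1\colon X_1\to B$ be the induced map. Assume that $Z$ is Cohen--Macaulay, that $q_{1*}\sO_Z=\sO_{X_1}$, and that $\Phi$ is an equivalence. Then $\pi_1^*$ is spherical, and
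$$q_{1*}\,q_2^*\,q_{2*}\,q_1^*\simeq T_{\pi_1^*}^{-1}\otimes\pi_1^*\sO_B(-Y)[2].$$
\end{theoremstar}

\subsection{Dual fibrations}
Let $\pi\colon X\to B$ be a flat fibration in K3 or abelian surfaces, and let $\rho\colon M\to B$ be a fine relative moduli space of stable sheaves with $\dim M=\dim X$ (Def.~\ref{def:dual}). Bridgeland and Maciocia \cite[Thm.~1.2]{BM} prove that $M$ is smooth and derived equivalent to $X$, provided that $\rho$ is equidimensional. They point out that this hypothesis is hard to check, and they remove it when $\dim X\le3$. In higher dimension we replace it by a condition on $X$ alone.

\begin{theoremstar}[Dual fibrations, Thm.~\ref{thm:fib}]
Assume that one of the following holds.
\begin{enumerate}
\item $\dim X=4$ and the fibres of $\pi$ are irreducible.
\item $\dim X\ge4$, and every fibre of $\pi$ is integral, of embedding dimension at most $4$ everywhere and at most $3$ outside a finite set.
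\end{enumerate}
Then $M$ is smooth, $\rho$ is flat, and the universal sheaf induces $D(M)\simeq D(X)$.
\end{theoremstar}

Condition (2) allows all hypersurface singularities, isolated or not, as well as products of two nodal curves. The proof rests on Thm.~\ref{thm:four}, a numerical condition that is necessary and sufficient for such a four-dimensional moduli space to be a smooth Fourier--Mukai partner.

\subsection{What is not proved}
We do not prove the Bondal--Orlov conjecture for all flops of relative dimension two, even for fourfolds. We do not know whether the fibre product of such a flop is always Cohen--Macaulay, nor whether $[Z]_*$ is then always an isometry.

\subsection{Related works}
Playing the amplitude of a kernel against the codimension of its support goes back to \cite{BM,BKR}; Arinkin \cite{Ar} does this with a Cohen--Macaulay kernel. Bodzenta and Bondal \cite{BB} compare $\Phi$ with $f_2^*f_{1*}$ in relative dimension one. The new step in \S\ref{sec:flop} is that this comparison improves the amplitude bound by two (Lem.~\ref{lem:amp}).

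Toda and Uehara \cite{TU} construct tilting bundles for contractions with two-dimensional fibres, given an ample globally generated line bundle $L$ with $R^2f_*L^{-1}=0$. We use no tilting bundles. Barbacovi \cite{Ba} realizes flop--flop functors as inverse twists in a general setting, and Donovan \cite{Do} studies spherical functors attached to crepant contractions to hypersurfaces. Sawon \cite{Sa} applies the method of \cite{BM} to certain holomorphic symplectic fourfolds.

\subsection{Conventions}
We work over $\CC$, and varieties are integral and quasi-projective. We write $D(X)$ for the bounded derived category of coherent sheaves. Pullbacks, pushforwards, tensor products and the dual $(-)^\vee$ are derived. The cohomology sheaves of a complex $A$ are $\cH^j(A)$, and $A\in D^{\le t}$ means that $\cH^j(A)=0$ for $j>t$. The twist around a functor $F$ with right adjoint $R$ is $T_F=\cone(FR\to\id)$.

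\section{Preparation: kernels and their supports}

\subsection{Kernels and adjoints}\label{sec:adj}
Let $X_1,X_2$ be smooth varieties of dimension $n$, with canonical bundles $\omega_1,\omega_2$. Let $K\in D(X_1\times X_2)$ have support proper over both factors. The functor $\Phi=\Phi_K$ has right and left adjoints $\Phi^R$ and $\Phi^L$, with kernels
$$K_R=K^\vee\otimes\omega_1[n],\qquad K_L=K^\vee\otimes\omega_2[n].$$
Write $\circ$ for convolution. Then $Q_R=K_R\circ K$ and $Q_L=K_L\circ K$ are the kernels of $\Phi^R\Phi$ and $\Phi^L\Phi$ on $X_1\times X_1$. The identity of $K$ corresponds to a morphism
$$\eta\colon\sO_\Delta\to Q_R$$
that induces the adjunction unit; see \cite{CW,AL}. A kernel that kills all skyscraper sheaves is zero. So $\Phi$ is fully faithful if and only if $\eta$ is an isomorphism.

Let $s$ exchange the two factors of $X_1\times X_1$, and put $\DD(A)=s^*(A^\vee\otimes\pr_2^*\omega_1[n])$. Grothendieck duality for the diagonal and for the projection $X_1\times X_2\times X_1\to X_1\times X_1$ gives
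\begin{equation}\label{eq:dual}
\DD(\sO_\Delta)\simeq\sO_\Delta,\qquad \DD(Q_R)\simeq Q_L .
\end{equation}
For a closed point $x\in X_1$, duality for the inclusion of $\{x\}\times X_1$ gives
\begin{equation}\label{eq:point}
\Hom(\sO_{(x,x)}[-n],A)\simeq\Hom(\sO_x,\Phi_A(\sO_x)),
\end{equation}
functorially in $A\in D(X_1\times X_1)$.

\subsection{The derived fibre product}\label{sec:setup}
Let $Y$ be a normal variety of dimension $n$, and let $f_i\colon X_i\to Y$ $(i=1,2)$ be projective birational morphisms with $X_i$ smooth. For a point $y\in Y$, not necessarily closed, put
$$c(y)=\dim\sO_{Y,y},\qquad d_i(y)=\dim f_i^{-1}(y),\qquad t(y)=\max\{0,\,d_2(y)-2\}.$$
We call $f_i$ \emph{small} if $c(y)>2d_i(y)$ whenever $d_i(y)>0$. This is smallness in the sense of Goresky and MacPherson.

Let $Z=X_1\times_YX_2$ be the scheme-theoretic fibre product, with projections $q_1,q_2$. These are surjective with connected fibres, so $Z$ is connected. Hence, if $Z$ is Cohen--Macaulay, it has pure dimension $n$.

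Let $Y\hookrightarrow B$ be a closed embedding, possibly the identity, and let $\pi_i\colon X_i\to B$ be the composite maps. Put
$$P_{12}^B=(\pi_1\times\pi_2)^*\sO_{\Delta_B},\qquad P_{11}^B=(\pi_1\times\pi_1)^*\sO_{\Delta_B}.$$
These complexes lie in $D^{\le0}$ and may be unbounded below. We have $\cH^0(P_{12}^B)=\sO_Z$.

\begin{lemma}\label{lem:amp}
Let $\sG$ be a coherent sheaf on $Z$, regarded as a kernel from $X_2$ to $X_1$.
\begin{enumerate}
\item $\sG\circ P_{12}^B\simeq P_{11}^B\otimes\pr_2^*\,q_{1*}\sG$.
\item Assume that $R^jq_{1*}\sG=0$ for $j>0$. If $\xi\in X_1\times_YX_1$ lies over $y$, then $\cH^j(\sG\circ\sO_Z)_\xi=0$ for $j>t(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any complex $A$ on $X_1\times X_2$, the convolution can be computed on $X_1\times Z$:
\begin{equation}\label{eq:conv}
\sG\circ A\simeq(1\times q_1)_*\big((1\times q_2)^*A\otimes\pr_Z^*\sG\big).
\end{equation}
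Since $\pi_2q_2=\pi_1q_1$, we have $(1\times q_2)^*P_{12}^B\simeq(1\times q_1)^*P_{11}^B$. So (1) follows from the projection formula.

For (2), take $B=Y$ and consider the truncation triangle
\begin{equation}\label{eq:trunc}
C\to P_{12}^Y\to\sO_Z\to C[1],\qquad C\in D^{\le-1}.
\end{equation}
By (1) and the assumption, $\sG\circ P_{12}^Y\in D^{\le0}$. So for $j>0$ the sheaf $\cH^j(\sG\circ\sO_Z)$ embeds in $\cH^{j+1}(\sG\circ C)$. By \eqref{eq:conv}, $\sG\circ C$ is the direct image of an object of $D^{\le-1}$ under a projective morphism whose fibre over $\xi$ has dimension $d_2(y)$. Therefore $\cH^{j+1}(\sG\circ C)_\xi=0$ when $j+1>d_2(y)-1$.
\end{proof}

\subsection{Families of simple sheaves}
Let $X$ be a smooth projective variety and $M$ a projective variety, both of dimension $n$. Let $\sP$ be a sheaf on $M\times X$ that is flat over $M$.

\begin{definition}\label{def:good}
The family $\sP$ is \emph{good} if, for all closed points $y\ne y'$ of $M$,
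$$\Hom(\sP_y,\sP_y)=\CC,\qquad\Hom(\sP_y,\sP_{y'})=0,\qquad\sP_y\otimes\omega_X\simeq\sP_y,$$
and the Kodaira--Spencer map $T_yM\to\Ext^1_X(\sP_y,\sP_y)$ is injective. We put
$$\Gamma(\sP)=\{(y,y')\in M\times M\mid\Ext_X^*(\sP_y,\sP_{y'})\ne0\}.$$
\end{definition}

\begin{theorem}[Bridgeland--Maciocia {\cite[Thm.~6.1]{BM}}]\label{thm:BM}
If $\sP$ is good and $\dim\Gamma(\sP)\le n+1$, then $M$ is smooth and $\Phi_\sP\colon D(M)\to D(X)$ is an equivalence.
\end{theorem}

\begin{proof}
The Kodaira--Spencer maps are assumed bijective in \cite{BM}, so we recall the proof to show that injectivity suffices. Write $\Phi=\Phi_\sP$. Off the diagonal, the kernel of $\Phi^L\Phi$ has homological dimension at most $n-2$ and support of codimension at least $n-1$. So it vanishes there \cite[Cor.~5.5]{BM}. As $\sP_y$ is simple, it follows that $\cH^0(\Phi^L\Phi\,\sO_y)=\sO_W$ for a finite subscheme $W$ supported at $y$.

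Suppose that $W$ contains a subscheme $W_0$ of length two. Then the counit $\Phi^L\Phi\,\sO_y\to\sO_y$ lifts to $\sO_{W_0}$. By adjunction $\Phi(\sO_{W_0})\to\sP_y$ splits, which contradicts injectivity. So $W=\{y\}$. Then $M$ is smooth by \cite[Cor.~5.6]{BM} (see \cite{BI}), and $\Phi$ is an equivalence by \cite[Thm.~3.1]{BM}.
\end{proof}

We also need a standard consequence of the Hodge index theorem.

\begin{lemma}\label{lem:neg}
Let $V$ be a smooth projective fourfold, and let $V\to B$ be a morphism whose image has dimension at least two. Let $D_1,\dots,D_r$ be the prime divisors that are mapped to points. Then there are curves $C_i\subset D_i$ such that the matrix $(D_i\cdot C_j)$ is negative definite.
\end{lemma}

\begin{proof}
Let $S$ be the intersection of two general very ample divisors, and put $C_i=D_i\cap S$. The smooth surface $S$ is generically finite over its image in $B$, and the $C_i$ are distinct irreducible curves contracted by this map. So $(C_i\cdot C_j)_S=(D_i\cdot C_j)$ is negative definite.
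\end{proof}

\section{The fibre product functor}\label{sec:flop}

We keep the setting of \S\ref{sec:setup}; the $f_i$ need not be crepant. Take $K=\sO_Z$, so that $\Phi=q_{2*}q_1^*$.

\begin{theorem}\label{thm:main}
Assume the following.
\begin{enumerate}
\item[(a)] $Z$ is Cohen--Macaulay.
\item[(b)] $R^jq_{1*}\omega_Z=0$ and $R^jq_{1*}(\omega_Z\otimes q_2^*\omega_2^{-1})=0$ for $j>0$.
\item[(c)] $c(y)\ge2d_1(y)$ for all $y\in Y$, and $c(y)>2d_1(y)+2d_2(y)-4$ whenever $d_2(y)\ge3$.
\end{enumerate}
Then:
\begin{enumerate}
\item If $f_1$ is small, $\Phi$ is fully faithful.
\item If $Y$ is projective, $\Phi$ is fully faithful if and only if $[Z]_*\colon H^*(X_1,\QQ)\to H^*(X_2,\QQ)$ preserves the intersection pairing.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=\cone(\eta)$. It is supported on $X_1\times_YX_1$, and it vanishes over the open set where both $f_i$ are isomorphisms. We have to decide when $N=0$.

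\smallskip\noindent\emph{Step 1. At a point over $y\in Y$, the stalks of $N$ and of $\DD(N)$ lie in $D^{\le t(y)}$.}

By (a), the adjoint kernels are sheaves on $Z$:
\begin{equation}\label{eq:adjoints}
K_R=\omega_Z\otimes q_2^*\omega_2^{-1},\qquad K_L=\omega_Z\otimes q_1^*\omega_1^{-1}.
\end{equation}
By (b) and Lem.~\ref{lem:amp}, the stalks of $Q_R$ and $Q_L$ lie in $D^{\le t(y)}$. This gives the claim for $N$. By \eqref{eq:dual} there is a triangle
$$\DD(N)\to Q_L\xrightarrow{\DD(\eta)}\sO_\Delta\to\DD(N)[1].$$
It gives the claim for $\DD(N)$ when $t(y)\ge1$. It remains to show that $\cH^0(\DD(\eta))$ is surjective over the open set $\{t=0\}\subset Y$.

Suppose that surjectivity fails at a closed point $(x,x)$ over this set. Near that point $Q_L\in D^{\le0}$, so the composite $Q_L\to\sO_\Delta\to\sO_{(x,x)}$ is zero. Dually, $\eta$ kills a nonzero morphism $\sO_{(x,x)}[-n]\to\sO_\Delta$. By \eqref{eq:point}, the unit $\sO_x\to\Phi^R\Phi(\sO_x)$ is zero, and hence $\Phi(\sO_x)=0$. This is absurd, since $\cH^0(\Phi(\sO_x))$ is the structure sheaf of the nonempty fibre $q_1^{-1}(x)$.

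\smallskip\noindent\emph{Step 2. Let $\xi$ be a generic point of $\Supp N$, lying over $y$. Then $\xi$ has codimension $n$ in $X_1\times X_1$, the stalk $N_\xi$ is concentrated in degree $0$, and $c(y)=2d_1(y)>0$.}

Let $m$ be the codimension of $\xi$. The closure of $\xi$ has dimension at most $n-c(y)+2d_1(y)$, so $m-n\ge c(y)-2d_1(y)$. The complex $N_\xi$ has cohomology of finite length over the regular local ring $\sO_\xi$, which has dimension $m$. Hence
$$\cH^{m-a}(N^\vee)_\xi\simeq\Ext^m_{\sO_\xi}(\cH^a(N)_\xi,\sO_\xi)\qquad\text{for all }a.$$
So if $\cH^a(N)_\xi\ne0$, then $\cH^{m-n-a}(\DD(N))_{s(\xi)}\ne0$. By Step 1,
\begin{equation}\label{eq:two}
a\le t(y)\qquad\text{and}\qquad m-n-a\le t(y).
\end{equation}
Adding these inequalities, we get
$$c(y)-2d_1(y)\le m-n\le2t(y).$$
If $d_2(y)\ge3$, this contradicts (c). So $t(y)=0$, and (c) forces $m=n$ and $c(y)=2d_1(y)$. Then \eqref{eq:two} gives $a=0$. Finally $c(y)>0$, because $N$ vanishes over the generic point of $Y$.

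\smallskip\noindent\emph{Step 3. Conclusion.}

If $f_1$ is small, no point $y$ satisfies $c(y)=2d_1(y)>0$. So $N=0$, which proves (1).

Now let $Y$ be projective. By Step 2, $\ch_n(N)$ is the class of the effective cycle
$$\sum_\xi\operatorname{length}\big(\cH^0(N)_\xi\big)\,\big[\,\overline{\xi}\,\big],$$
where $\xi$ runs over all generic points of $\Supp N$. A nonzero effective cycle on a projective variety has nonzero cohomology class. So $N=0$ if and only if $\ch_n(N)=0$.

The sheaves $\sO_Z$ and $\omega_Z$ have the same length at each generic point of $Z$. So $\ch(K)$ and $\ch(K_R)$ both begin with $[Z]$. By Grothendieck--Riemann--Roch,
$$\ch_n(N)=\ch_n(Q_R)-[\Delta]={}^t[Z]\circ[Z]-[\Delta].$$
The transpose ${}^t[Z]$ acts as the adjoint of $[Z]_*$. So this class vanishes exactly when $[Z]_*$ preserves the pairing, which proves (2).
\end{proof}

Suppose now that $Y$ is Gorenstein and both $f_i$ are crepant. For a closed point $y$, the fibres $f_1^{-1}(y)$ and $f_2^{-1}(y)$ have the same Hodge--Deligne polynomial, by the change of variables formula of motivic integration \cite{DL}. In particular $d_1=d_2$ at closed points, and hence at all points. We write $d$ for this function.

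\begin{corollary}[Flops]\label{cor:flop}
Let $f_1,f_2$ be crepant, and let $Z$ be Cohen--Macaulay. Assume one of the following.
\begin{enumerate}
\item[(i)] $d\le2$ everywhere, and $Z$ is reduced.
\item[(ii)] $q_{1*}\sO_Z=\sO_{X_1}$, and $c(y)\ge4d(y)-3$ whenever $d(y)\ge3$.
\end{enumerate}
If $Z$ is irreducible, then $\Phi$ is an equivalence. If $Y$ is projective, then $\Phi$ is an equivalence if and only if $[Z]_*$ preserves the intersection pairing.
\end{corollary}

If $Z$ is irreducible and Cohen--Macaulay, then it is automatically reduced, since it is generically reduced.

\begin{proof}
We first show that (i) implies (ii). By Grauert--Riemenschneider vanishing, $f_{2*}\sO_{X_2}=\sO_Y$. The complex $P_{12}^Y$ is the pullback, under $1\times f_2$, of the structure sheaf of the graph of $f_1$. So $\pr_{1*}P_{12}^Y=\sO_{X_1}$ by the projection formula. In \eqref{eq:trunc} we have $\pr_{1*}C\in D^{\le1}$, because $C$ is supported on $Z$ and $d\le2$. Hence $R^jq_{1*}\sO_Z=0$ for $j>0$. The Stein factorization of $q_1$ is a reduced scheme that is finite, bijective and birational over the normal variety $X_1$. So $R^0q_{1*}\sO_Z=\sO_{X_1}$.

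Now assume (ii). Duality gives $q_{1*}\omega_Z=\omega_1$, and crepancy gives $q_2^*\omega_2\simeq q_1^*\omega_1$. So (b) holds. The closure of the fibre of $Z\to Y$ over $y$ has dimension $n-c(y)+2d(y)$. This number is at most $n$, which together with (ii) gives (c). If $Z$ is irreducible, it is less than $n$ for every non-generic $y$, so $f_1$ is small.

By Thm.~\ref{thm:main}, it remains to show that $\Phi$ is an equivalence whenever it is fully faithful. By \eqref{eq:adjoints} we have $\Phi^L\simeq\Phi^R$. So the left and right orthogonals of the image of $\Phi$ coincide. Since $X_2$ is connected, $D(X_2)$ has no nontrivial orthogonal decomposition, and these orthogonals vanish \cite[Ex.~3.2, Thm.~3.3]{Br1}.
\end{proof}

\begin{corollary}[Flips]\label{cor:flip}
Assume that $f_1$ is small, that $-K_{X_2}$ is $f_2$-nef, and that the fibres of $f_2$ have dimension at most two. If $Z$ is irreducible with rational singularities, then $\Phi\colon D(X_1)\to D(X_2)$ is fully faithful.
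\end{corollary}

\begin{proof}
Conditions (a) and (c) are clear. Let $\nu\colon V\to Z$ be a projective resolution, so that $\nu_*\omega_V=\omega_Z$. The morphism $q_1\nu$ is birational, and the pullback of $-K_{X_2}$ is nef over $X_1$. So (b) follows from relative Kawamata--Viehweg vanishing.
\end{proof}

\subsection{Examples}

\subsubsection{Determinantal flops and $\Theta$-flops}
Let $\sigma$ be a map between vector bundles of equal rank on a smooth variety. Assume that each locus of corank exactly $k$ is empty or smooth of codimension $k^2$. Put $Y=\{\det\sigma=0\}$, $X_1=\PP(\operatorname{coker}\sigma)$ and $X_2=\PP(\operatorname{coker}\sigma^\vee)$. Then $X_1$, $X_2$ and $Z$ are smooth \cite[App.~B]{JL}. Fibres of dimension $d$ occur in codimension $d^2+2d>4d-3$. So Cor.~\ref{cor:flop}(ii) applies in every rank. For such $\sigma$ this recovers the equivalence of \cite{JL}, which is proved there under weaker assumptions on $\sigma$. The $\Theta$-flop of a Petri curve is of this type.

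\subsubsection{The Cohen--Macaulay condition via linkage}
The condition on $Z$ can sometimes be checked without knowing the fibres. Let $Y=\{w^2=g\}$ be a double cover of a smooth variety $S$, and let $f_1$ be a small resolution. Let $f_2$ be $f_1$ followed by $w\mapsto-w$. Analytically locally, every flop of smooth threefolds has this form.

By smallness, $P=X_1\times_SX_1$ is a reduced local complete intersection with two components, the diagonal $\Delta$ and the graph $G$ of the flop. By linkage \cite{PS}, $G$ is Cohen--Macaulay, and its ideal in $P$ is the line bundle $\omega_\Delta\otimes\omega_P^{-1}$ on $\Delta$. Write $w,w'$ for the two pullbacks of $w$ to $P$. The section $w+w'$ generates this line bundle away from the exceptional locus of $f_1$. That locus has codimension at least two, so $w+w'$ generates everywhere. Hence $Z=\{w+w'=0\}=G$ is Cohen--Macaulay.

\subsubsection{Namikawa's example}
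For the stratified Atiyah flop of $G(2,4)$, the fibre product is integral with rational singularities, but $\Phi$ is not an equivalence \cite{Na2}. Here $Y$ has a point with $c=9$ and $d=4$. So the inequality in Cor.~\ref{cor:flop}(ii) cannot be dropped.

\section{Autoequivalences}

In this section $Y$ is a normal hypersurface in a smooth variety $B$, and $f_1,f_2$ are crepant. We write $\sL$ for $\sO_B(Y)$ and its pullbacks, and put $\Psi=q_{1*}q_2^*$.

\begin{theorem}[``Flop--flop=twist'']\label{thm:twist}
Assume that $Z$ is Cohen--Macaulay, that $q_{1*}\sO_Z=\sO_{X_1}$, and that $\Phi$ is an equivalence. Then $\Psi$ is an equivalence, $\pi_1^*\colon D(B)\to D(X_1)$ is spherical, and
$$\Psi\circ\Phi\simeq T_{\pi_1^*}^{-1}\otimes\sL^{-1}[2].$$
\end{theorem}

By Cor.~\ref{cor:flop} and its proof, the hypotheses hold whenever $d\le2$ and $Z$ is irreducible and Cohen--Macaulay.

\begin{proof}
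Put $\sW=\omega_Z\otimes q_1^*\omega_1^{-1}$. By \eqref{eq:adjoints}, the kernels $\sO_Z$ and $\sW$ are mutually inverse. Transposing, we see that $\Psi$ is an equivalence. Its inverse has kernel $\sW$, now read from $X_1$ to $X_2$. By duality, $q_{1*}\sW=\sO_{X_1}$.

Locally, $P_{12}^B$ is the Koszul complex of $n+1$ functions that generate the ideal of $Z$, and this ideal has depth $n$. So the only cohomology sheaves of $P^B_{12}$ are $\cH^0=\sO_Z$ and $\sG:=\cH^{-1}$. To compute $\sG$, dualize the truncation triangle:
$$\sO_Z^\vee\to(P_{12}^B)^\vee\to\sG^\vee[-1].$$
The last term lies in degrees at least $n+1$. So the first two terms have the same $\cH^n$, namely $\omega_Z\otimes\omega_1^{-1}\otimes\omega_2^{-1}$. On the other hand, $\sO_{\Delta_B}^\vee\simeq\sO_{\Delta_B}\otimes\omega_B^{-1}[-n-1]$, which gives $\cH^n((P_{12}^B)^\vee)\simeq\sG\otimes\omega_B^{-1}$. Since $\omega_2\simeq\omega_B\otimes\sL$, we get $\sG\simeq\sW\otimes\sL^{-1}$. So there is a triangle
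$$\sW\otimes\sL^{-1}[1]\to P_{12}^B\to\sO_Z .$$
Convolving with $\sW$ and using Lem.~\ref{lem:amp}(1), we obtain a triangle
\begin{equation}\label{eq:twist}
(\sW\circ\sW)\otimes\sL^{-1}[1]\to P_{11}^B\xrightarrow{u}\sO_\Delta .
\end{equation}

The complex $P_{11}^B$ is the kernel of $\pi_1^*\pi_{1*}$. We compare $u$ with the counit. Both are elements of
$$\Hom(P_{11}^B,\sO_\Delta)=\Hom(\sO_{X_1\times_YX_1},\sO_\Delta)=H^0(X_1,\sO_{X_1})=H^0(Y,\sO_Y).$$
Both are surjective on $\cH^0$ over the open set where $f_1$ and $f_2$ are isomorphisms. The complement of this set has codimension at least two in the normal variety $Y$. So both are invertible functions, and their cones are isomorphic. Now \eqref{eq:twist} gives
$$T_{\pi_1^*}\simeq\Phi^{-1}\Psi^{-1}\otimes\sL^{-1}[2].$$
Tensoring with $\sL$ commutes with $\Phi$ and $\Psi$, so this is the stated formula.

In particular the twist is an equivalence. Since $\pi_{1*}\sO_{X_1}=\sO_Y$, the cotwist is $\otimes\sL^{-1}$, which is also an equivalence. Hence $\pi_1^*$ is spherical \cite[Thm.~1.1]{AL}.
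\end{proof}

\section{Dual fibrations}

\subsection{A numerical criterion for fourfolds}
Let $X$ be a smooth projective fourfold, $M$ a projective variety of dimension four, and $\sP$ a good family on $M\times X$. Let $\pi\colon X\to B$ and $\rho\colon M\to B$ be surjective morphisms to a projective variety with $\dim B\ge2$. Assume that each $\sP_y$ is supported on $\pi^{-1}(\rho(y))$. If $\dim B=2$, assume also that $\Ext_X^*(\sP_y,\sP_{y'})=0$ for distinct points $y,y'$ of a general fibre of $\rho$.

If $\rho$ contracts a divisor to a point, the obvious bound on $\dim\Gamma(\sP)$ is six. This is one more than Thm.~\ref{thm:BM} allows.

\begin{theorem}\label{thm:four}
In this situation the following are equivalent.
\begin{enumerate}
\item $M$ is smooth and $\Phi_\sP\colon D(M)\to D(X)$ is an equivalence.
\item $\chi(\Phi_\sP(A),\Phi_\sP(A'))=0$ for all coherent sheaves $A,A'$ of dimension at most one that are supported on fibres of $\rho$.
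\end{enumerate}
\end{theorem}

\begin{proof}
On a smooth fourfold, $\chi(A,A')=0$ by Riemann--Roch. So (1) implies (2).

Assume (2). Let $\mu\colon V\to M$ be a projective resolution. Let $\widetilde\sP$ be the pullback of $\sP$ to $V\times X$, and put $\widetilde\Phi=\Phi_{\widetilde\sP}=\Phi_\sP\circ\mu_*$. On $V\times V$ consider
$$Q=p_{12*}\big(p_{13}^*\widetilde\sP^\vee\otimes p_{23}^*\widetilde\sP\big).$$
Its derived fibre at $(v,v')$ is $\RHom_X(\sP_{\mu(v)},\sP_{\mu(v')})$. So $\Supp Q=(\mu\times\mu)^{-1}\Gamma(\sP)$, and this set lies in $V\times_BV$. Let $D_i$ and $C_i$ be as in Lem.~\ref{lem:neg}.

\smallskip\noindent\emph{Step 1. Every component of $\Supp Q$ of dimension at least six has the form $D_i\times D_j$.}

Let $W$ be a component, and let $e$ be the dimension of its image in $B$. If $e=\dim B\ge3$, then $\dim W\le e+2(4-e)\le5$. If $e=\dim B=2$, then a general point of $W$ satisfies $\mu(v)=\mu(v')$, so $\dim W\le4$. If $e<\dim B$, the image of $W$ has a preimage in $V$ of dimension at most three. Then $\dim W\le e+2(3-e)=6-e$. So $\dim W\ge6$ forces $e=0$ and $W=D_i\times D_j$.

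\smallskip\noindent\emph{Step 2. The multiplicities of $Q$ vanish.}

Let $m_{ij}$ be the alternating sum of the lengths of the $\cH^k(Q)$ at the generic point of $D_i\times D_j$. By Step 1,
$$\ch(Q)=\sum_{i,j}m_{ij}[D_i\times D_j]+\text{terms of higher codimension}.$$
For $A,A'\in D(V)$, Grothendieck duality gives
$$\RHom_X(\widetilde\Phi A,\widetilde\Phi A')\simeq R\Gamma\big(V\times V,\ Q\otimes((A^\vee\otimes\omega_V[4])\boxtimes A')\big).$$
Take $A=\sO_{C_k}$ and $A'=\sO_{C_l}$, and apply Riemann--Roch:
$$\chi(\widetilde\Phi\,\sO_{C_k},\widetilde\Phi\,\sO_{C_l})=-\sum_{i,j}m_{ij}\,(D_i\cdot C_k)(D_j\cdot C_l).$$
The left side vanishes by (2), applied to the cohomology sheaves of $\mu_*\sO_{C_k}$ and $\mu_*\sO_{C_l}$. The matrix $(D_i\cdot C_k)$ is invertible, so all $m_{ij}$ are zero.

\smallskip\noindent\emph{Step 3. Conclusion.}

Suppose that $\dim\Gamma(\sP)\ge6$. By Step 1, $\Supp Q$ contains some $D_i\times D_j$ such that $\mu(D_i)$ and $\mu(D_j)$ are divisors. A general point $(v,v')$ of it has $\mu(v)\ne\mu(v')$. At such a point $\Hom$ vanishes because $\sP$ is good, and $\Ext^4$ vanishes by Serre duality.

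So at the generic point of $D_i\times D_j$, the complex $Q$ is represented by free modules in degrees $1,2,3$. The local ring there is regular of dimension two, and the cohomology has finite length. By the acyclicity lemma of Peskine and Szpiro (see \cite[\S4]{BM}), only $\cH^3$ can be nonzero. Its length is $-m_{ij}=0$, which is a contradiction. Hence $\dim\Gamma(\sP)\le5$, and Thm.~\ref{thm:BM} gives (1).
\end{proof}

\subsection{K3 and abelian surface fibrations}
Let $\pi\colon X\to B$ be a flat morphism of smooth projective varieties with $\dim B\ge2$. Assume that its general fibre is a K3 or abelian surface, and that $\omega_X$ is pulled back from $B$. Fix a polarization on $X$.

\begin{definition}\label{def:dual}
A \emph{dual fibration} $\rho\colon M\to B$ is an irreducible component, with its reduced structure, of the relative moduli scheme of stable sheaves on the fibres of $\pi$. We require that $M$ is projective with $\dim M=\dim X$, that $\rho$ is surjective with connected general fibre, and that there is a universal sheaf $\sP$ on $M\times_BX$.
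\end{definition}

\begin{lemma}\label{lem:good}
The family $\sP$ is good. For general $b\in B$, the fibre $\rho^{-1}(b)$ is an irreducible surface, and $\Ext_X^*(\sP_y,\sP_{y'})=0$ for any two distinct points $y,y'$ of it.
\end{lemma}

\begin{proof}
The conditions on $\Hom$ follow from stability, and $\omega_X$ is trivial on fibres. Let a tangent vector at $y\in\rho^{-1}(b)$ have trivial Kodaira--Spencer class. The corresponding sheaf over $\CC[\epsilon]$ is then isomorphic to $\sP_y^{\oplus2}$ on $X$, so the maximal ideal of $b$ kills it. This ideal acts through multiples of $\epsilon$, and $\epsilon$ does not act by zero. So the vector maps to zero in $T_bB$. It therefore defines a trivial deformation of a stable sheaf on $X_b$, and so it is zero.

Let $b$ be general. The sheaves in the connected fibre $\rho^{-1}(b)$ have a single Mukai vector $v$. Their moduli space on $X_b$ is smooth of dimension $v^2+2$ \cite{Mu}, and $\rho^{-1}(b)$ is a union of components of it. So $v^2=0$ and $\rho^{-1}(b)$ is irreducible. For $y\ne y'$, stability and Serre duality on $X_b$ kill $\Hom$ and $\Ext^2$, and then $v^2=0$ kills $\Ext^1$. The derived restriction of $\sP_y$ to $X_b$ has cohomology sheaves that are sums of copies of $\sP_y$. So $\Ext_X^*(\sP_y,\sP_{y'})=0$ as well.
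\end{proof}

\begin{theorem}\label{thm:fib}
Let $\rho\colon M\to B$ be a dual fibration. Assume one of the following.
\begin{enumerate}
\item $\dim X=4$, and any two surfaces contained in a fibre of $\pi$, not necessarily distinct, have intersection number zero in $X$. This holds if all fibres are irreducible.
\item Every fibre of $\pi$ is integral, of embedding dimension at most $4$ everywhere and at most $3$ outside a finite set.
\end{enumerate}
Then $M$ is smooth, $\rho$ is flat, and $\Phi_\sP\colon D(M)\to D(X)$ is an equivalence.
\end{theorem}

\begin{proof}
\emph{Case (1).} Let $E,E'\in D(X)$ be supported on fibres of $\pi$. Their Chern characters begin with combinations of surfaces in fibres, so
\begin{equation}\label{eq:chi}
\chi(E,E')=\ch_2(E)\cdot\ch_2(E')=0.
\end{equation}
By Lem.~\ref{lem:good} and Thm.~\ref{thm:four}, $M$ is smooth and $\Phi_\sP$ is an equivalence.

Suppose that a fibre of $\rho$ contains a prime divisor $D$. Lem.~\ref{lem:neg} gives a curve $C\subset D$ with $\chi(\sO_D,\sO_C)=-D\cdot C\ne0$. Applying $\Phi_\sP$ contradicts \eqref{eq:chi}. So $\rho$ is an equidimensional morphism of smooth varieties, and hence it is flat.

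\smallskip\noindent\emph{Case (2).} Fix $b\in B$. We show that $\dim\rho^{-1}(b)=2$. Consider the cone
$$\Lambda=\bigcup_{x\in X_b}(\operatorname{im}d\pi_x)^\perp\subset T_b^*B .$$
The corank of $d\pi_x$ equals the embedding dimension of $X_b$ at $x$, minus two. So the corank is at most two, it equals two at finitely many points, and it is positive on a set of dimension at most one. Hence $\dim\Lambda\le2$.

Let $\Sigma\subset B$ be a general complete intersection surface through $b$. The annihilator of $T_b\Sigma$ is a general subspace of codimension two, so it meets $\Lambda$ only in $0$. Thus $X_\Sigma=\pi^{-1}(\Sigma)$ is smooth along $X_b$. By Bertini's theorem it is smooth everywhere.

The surface $\Sigma$ meets the open set of Lem.~\ref{lem:good}. So $M\times_B\Sigma$ has a unique component $M_\Sigma$ that dominates $\Sigma$, and this component is a dual fibration of $X_\Sigma\to\Sigma$. By Case (1), $M_\Sigma$ is smooth and flat over $\Sigma$, and $D(M_\Sigma)\simeq D(X_\Sigma)$. In particular, for $y\in M_\Sigma$,
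$$\dim\Ext^1_{X_\Sigma}(\sP_y,\sP_y)=4 .$$
The tangent space of $M\times_B\Sigma$ at $y$ injects into this group, since it injects into $\Ext^1_X(\sP_y,\sP_y)$. So $M\times_B\Sigma$ is smooth along $M_\Sigma$, which is therefore a connected component of it.

The fibres of $\rho$ are connected by Stein factorization, and $\rho^{-1}(b)$ meets $M_\Sigma$. So $\rho^{-1}(b)$ is contained in $M_\Sigma$, and it has dimension two.

Thus $\rho$ is equidimensional. Put $n=\dim X$. By Lem.~\ref{lem:good}, the part of $\Gamma(\sP)$ off the diagonal lies over a proper closed subset of $B$. So it has dimension at most $(n-3)+4=n+1$. By Thm.~\ref{thm:BM}, $M$ is smooth and $\Phi_\sP$ is an equivalence. Flatness follows as in Case (1).
\end{proof}

\end{document}
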